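\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}

\newcommand\F{\mathcal F}
\newcommand\T{\mathcal T}
\newcommand\B{\mathcal B}
\newcommand\vS{\vec S}
\newcommand\vU{\vec U}
\newcommand\sub{\subseteq}
\newcommand\sm{\smallsetminus}
\newcommand\dcl[1]{\lceil #1\rceil}
\newcommand\size[1]{\langle #1\rangle}

\title{Tangle-tree duality by shifting orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the tangle-tree duality theorems of Diestel and Oum
for graphs, matroids and set separations, including the theorem for abstract
separation systems on which they rest.

Earlier proofs shift and glue decomposition trees. Ours works on the other side
of the duality. We show that, among the orientations avoiding the forbidden
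stars, any one with minimal down-closure is a tangle.
\end{abstract}

\section{Introduction}

When a graph has no tree-like decomposition of small width, one expects some
highly connected object inside it to be responsible. For several notions of width
this is exactly true. The objects are tangles for branch-width~\cite{GMX},
brambles for tree-width~\cite{ST}, and blockages for path-width~\cite{BRST}.
Amini, Lyaudet, Mazoit, Nisse and Thomass\'e~\cite{AMNT,LMT} gave a common
treatment of such results in terms of partitions.

Diestel and Oum~\cite{DO} describe all these objects as \emph{$\F$-tangles}:
consistent orientations of the low-order separations that contain no member of a
family~$\F$ of forbidden stars. They prove that a tree structure over~$\F$ exists
whenever an $\F$-tangle does not, for families that capture tangles of graphs and
of set separations, tree-width, path-width, tree-decompositions of small adhesion,
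and matroid tree-width. The main difficulty in all these theorems lies in a single
result about abstract separation systems, which they quote from~\cite{DOabs}.
Our aim is a simpler proof of that result and of its consequences. We assume
nothing from either paper.

The original proof in~\cite{DOabs} is an induction in which two trees are pruned,
relabelled by an operation called \emph{shifting}, and joined. The simplest
previous proof we know is due to Elbracht, Kneip and Teegen~\cite{EKT}, who also
obtain a slight strengthening not considered here. Following Mazoit's proof for
tree-width~\cite{Mazoit}, which in turn derives from~\cite{LMT}, they choose a
minimal down-closed set of separations that contains a bad leaf of every partial
decomposition. They still have to shift trees, and so they need the lemmas that make
a tree irredundant and tight, make its labelling respect the order, and ensure that
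the leaf to be shifted is unique. Recently, von Bergen and Diestel~\cite{vBD}
reached the same dichotomy through tangle structure trees, under a different
hypothesis.

Our proof has two steps. If there is no tree, then some orientation avoids~$\F$,
though it may be inconsistent. This is the easy `weak duality theorem'
of~\cite{DOabs}. We then show that an inconsistent orientation avoiding~$\F$ can
be improved: reversing one explicitly given set of its elements makes its
down-closure smaller and creates no forbidden star. This second step,
Lemma~\ref{lem:reverse}, is the new ingredient. It involves no trees, and it shifts
just one star. So partial decompositions, the induction on~$\F$, and all the
lemmas about trees mentioned above drop out of the proof.

The use of a minimal down-closed set, and of two maximal elements that point away
from each other, comes from~\cite{LMT,Mazoit,EKT}. The set of forced separations in
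our first step is the one computed by the algorithm in~\cite{EKTalg}. In the
applications, checking the hypotheses and translating into classical terms follow
the ideas of~\cite{DO}; we shorten this part by treating graphs and matroids
together, as Erde~\cite{Erde} did for lean decompositions.

\medbreak

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:abs} the whole
of the new proof. In Section~\ref{sec:tangles} we deduce the duality theorems for
tangles of graphs and set separations, and in Section~\ref{sec:tw} those for
tree-width, path-width and adhesion. Section~\ref{sec:classical} recovers brambles
and blockages.

\section{Abstract separation systems}\label{sec:def}

Our definitions are those of~\cite{DO}. As all our separations are oriented, we
write them without arrows.

A \emph{separation system} is a poset~$\vS$ with an order-reversing involution
$s\mapsto s^*$. Its elements are \emph{separations}, and $S$ denotes the set of
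pairs $\{s,s^*\}$. A separation system that is a lattice is a \emph{universe};
there $(s\vee t)^*=s^*\wedge t^*$. Throughout, $\vS$ is a finite separation system
contained in a universe~$\vU$, with the induced order and involution.

A separation $r\in\vS$ is \emph{degenerate} if $r=r^*$, and \emph{trivial} if
$r<s$ and $r<s^*$ for some $s\in\vS$. In the latter case $r<s<r^*$.

An \emph{orientation} of~$S$ is a set $O\sub\vS$ with exactly one element in each
pair $\{s,s^*\}$. It is \emph{consistent} if it has no distinct elements $a,b$ with
$a^*<b$. Thus a consistent orientation containing~$s$ contains every $s'<s$
in~$\vS$, except possibly~$s^*$. The \emph{down-closure} of~$O$ is
\[
  \dcl O:=\{\,s\in\vS : s\le t\text{ for some }t\in O\,\}.
\]

A \emph{star} is a set~$\sigma$ of nondegenerate separations, possibly empty, such
that $s\le t^*$ for all distinct $s,t\in\sigma$. We note:
\begin{equation}\label{eq:one}
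\begin{minipage}{0.85\textwidth}\itshape
If $r\in\vS$ is nontrivial, then a star $\sigma\sub\vS\sm\{r^*\}$ has at most one
element~$\ge r$.
\end{minipage}
\end{equation}
Indeed, if $s,t\ge r$ are distinct elements of~$\sigma$, then $r\le s$ and
$r\le t\le s^*$. As $r$ is nontrivial and $s\ne r^*$, this gives $s=r$. Likewise
$t=r$, a contradiction.

Let $\F$ be a family of subsets of~$\vU$. A set \emph{avoids}~$\F$ if none of its
subsets lies in~$\F$. An \emph{$\F$-tangle} of~$S$ is a consistent orientation that
avoids~$\F$. The family \emph{forces}~$r$ if $\{r^*\}\in\F$, and it is
\emph{standard} if it forces every trivial separation of~$\vS$.

An \emph{$S$-tree} is a finite tree~$T$ with a label $\alpha(x,y)\in\vS$ for each
ordered pair of adjacent nodes, such that $\alpha(y,x)=\alpha(x,y)^*$. For a
node~$t$ let
\[
  \sigma_t:=\{\,\alpha(x,t): xt\in E(T)\,\}.
\]
The $S$-tree is \emph{over}~$\F$ if $\sigma_t\in\F$ for every~$t$.

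The \emph{shift} of a star~$\sigma$ \emph{at} $s\in\sigma$ \emph{by} $s_0\in\vU$ is
the set
\[
  \{s\vee s_0\}\cup\{\,t\wedge s_0^* : t\in\sigma\sm\{s\}\,\}.
\]
Let $\F$ be a set of stars, and let $r\in\vS$ be nontrivial and nondegenerate. A
separation $s_0\in\vS$ with $s_0\ge r$ \emph{emulates}~$r$ (in~$\vS$ for~$\F$) if
\begin{enumerate}[(E1)]\itemsep0pt
\item $s\vee s_0\in\vS$ for all $s\in\vS\sm\{r^*\}$ with $s\ge r$; and
\item whenever a star $\sigma\sub\vS\sm\{r^*\}$ in~$\F$ has an element $s\ge r$,
  the shift of~$\sigma$ at~$s$ by~$s_0$ lies in~$\F$.\footnote{By~\eqref{eq:one},
  this shift is the image of~$\sigma$ under the shifting map used in~\cite{DO}.
  The explicit form is taken from~\cite{EKT}.}
\end{enumerate}
We call $\vS$ \emph{$\F$-separable} if, for all nontrivial and nondegenerate
$r_1,r_2\in\vS$ that are not forced by~$\F$ and satisfy $r_1\le r_2^*$, some
$s_0\in\vS$ emulates~$r_1$ while $s_0^*$ emulates~$r_2$.

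\section{Tangle-tree duality in abstract separation systems}\label{sec:abs}

The following is \cite[Theorem~4.3]{DOabs}, stated in~\cite{DO} as Theorem~3.2.

\begin{THM}[Abstract tangle-tree duality]\label{thm:main}
Let $\vS$ be a finite separation system in a universe~$\vU$, and let
$\F\sub 2^{\vU}$ be a standard set of stars such that $\vS$ is $\F$-separable. Then
$S$ has an $\F$-tangle if and only if there is no $S$-tree over~$\F$.
\end{THM}

We begin by ignoring consistency.

\begin{LEM}[Weak duality]\label{lem:weak}
Let $\F$ be any set of stars. Then $S$ has an orientation avoiding~$\F$ if and only
if there is no $S$-tree over~$\F$.
\end{LEM}

\begin{proof}
Given an orientation~$O$ and an $S$-tree over~$\F$, direct each edge of the tree so
that its label lies in~$O$. Some node~$t$ is a sink, and then $\sigma_t\sub O$. So
$O$ does not avoid~$\F$.

Assume now that there is no $S$-tree over~$\F$. A \emph{branch} for $s\in\vS$ is an
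$S$-tree with a leaf~$x$, its \emph{root}, such that $\sigma_x=\{s\}$ and
$\sigma_t\in\F$ for all $t\ne x$. Let $D$ be the set of separations that have a
branch. For all $s\in\vS$ and $\sigma\in\F$ we have:
\begin{enumerate}[(a)]\itemsep0pt
\item $\{s,s^*\}\not\sub D$. Otherwise, deleting the roots of branches for $s$
  and~$s^*$ and joining their neighbours would give an $S$-tree over~$\F$.
\item $\sigma\not\sub D$. Otherwise, taking a branch for each element of~$\sigma$
  and merging the roots into one node would give an $S$-tree over~$\F$.
\item If $s\in\sigma$ and $\sigma\sm\{s\}\sub D$, then $s^*\in D$. Merge the roots
  of branches for the elements of $\sigma\sm\{s\}$ into one node~$y$, and attach a
  new root~$x$ with $\alpha(x,y)=s$.
\end{enumerate}
(If there are no roots to merge, the merged node is simply a new node.)

Extend $\le$ to a linear order~$\preceq$ on~$\vS$, and let
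\[
  L:=\{\,s\in\vS : s,s^*\notin D\text{ and }s^*\preceq s\,\}.
\]
By~(a), $D\cup L$ is an orientation. No star has two elements $s,t$ in~$L$, since
$s\preceq t^*\preceq t\preceq s^*\preceq s$ would imply $s=t$. So by~(b), a star
$\sigma\in\F$ contained in $D\cup L$ has exactly one element $s$ outside~$D$. Then
$s^*\in D$ by~(c), contrary to $s\in L$. Hence $D\cup L$ avoids~$\F$.
\end{proof}

To repair an inconsistency, we shall find a separation $r\notin O$ that is emulated
by some $s_0\in O$. We then adopt every $s\ge r$ for which $O$ has already adopted
$s\vee s_0$.

\begin{LEM}\label{lem:reverse}
Let $\vS$ and $\F$ be as in Theorem~\ref{thm:main}. For every inconsistent
orientation~$O$ avoiding~$\F$ there is an orientation~$O'$ avoiding~$\F$ with
$\dcl{O'}\subsetneq\dcl O$.
\end{LEM}

\begin{proof}
As $O$ avoids~$\F$, the inverse of an element of~$O$ is never forced, and hence
never trivial.

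Consider distinct $a,b\in O$ with $a^*<b$, or equivalently $b^*<a$. We cannot have
$a<b$, since then $b^*<a^*$ would make $b^*$ trivial. Hence $a\ne a^*$, and
replacing~$a$ with a larger element of~$O$ yields another such pair. The same holds
for~$b$. So we may choose $a$ and~$b$ maximal in~$O$, and they are nondegenerate.

By $\F$-separability, some $s_0\in\vS$ emulates~$a^*$ while $s_0^*$ emulates~$b^*$.
By symmetry we may assume that $s_0\in O$. Put $r:=a^*$ and
\[
  N:=\{\,s\in\vS\sm O : s\ge r\text{ and }s\vee s_0\in O\,\}.
\]
Let $O'$ be the orientation obtained from~$O$ by replacing $s^*$ with~$s$ for every
$s\in N$.

Each $s\in N$ lies below $s\vee s_0\in O$, so $O'\sub\dcl O$. Moreover $r\in N$,
because $r\vee s_0=s_0$, and so $a\notin O'$. As $a$ is maximal in~$\dcl O$, it
follows that $a\notin\dcl{O'}$. Thus $\dcl{O'}\subsetneq\dcl O$.

Suppose that $O'$ contains a star $\sigma\in\F$. Then $\sigma$ has an element
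$s\in N$, and $r^*=a\notin\sigma$. By~(E2), the shift of~$\sigma$ at~$s$ by~$s_0$
lies in~$\F$. We obtain a contradiction by showing that this shift is a subset
of~$O$.

We have $s\vee s_0\in O$ since $s\in N$. Now let $t\in\sigma\sm\{s\}$.
By~\eqref{eq:one} we have $t\not\ge r$. Hence $t\notin N$, so $t$ lies in both $O$
and~$O'$, and $t^*$ lies in neither. In particular $t^*\notin O\cup N$. Since
$t^*\ge s\ge r$, the definition of~$N$ gives $t^*\vee s_0\notin O$. But
$t^*\vee s_0\in\vS$ by~(E1), as $t\ne r$. So its inverse $t\wedge s_0^*$ lies
in~$O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:weak}, there is no $S$-tree over~$\F$ if and only if some
orientation avoids~$\F$. By Lemma~\ref{lem:reverse}, any such orientation with
minimal down-closure is an $\F$-tangle.
\end{proof}

In the applications, $\vU$ is finite and has an \emph{order function}: a map
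$s\mapsto|s|\ge0$ with $|s|=|s^*|$ and $|s\vee t|+|s\wedge t|\le|s|+|t|$. For an
integer $k>0$ we put $\vS_k:=\{\,s\in\vU:|s|<k\,\}$.

Say that $s_0\ge r$ is \emph{linked} to~$r$ if $|s_0|\le|x|$ for all $x\in\vU$ with
$r\le x\le s_0$. Call a set~$\F$ of stars in~$\vS_k$ \emph{shiftable} if, whenever
$s\in\sigma\in\F$ and $s_0$ is linked to some $r\le s$, the shift of~$\sigma$
at~$s$ by~$s_0$ lies in~$\F$ provided that it is a star in~$\vS_k$.

\begin{COR}\label{cor:order}
Let $\F$ be a standard and shiftable set of stars in~$\vS_k$. Then $S_k$ has an
$\F$-tangle if and only if there is no $S_k$-tree over~$\F$.
\end{COR}

\begin{proof}
We check that $\vS_k$ is $\F$-separable. Given $r_1\le r_2^*$ as in the definition,
choose $s_0$ of least order with $r_1\le s_0\le r_2^*$. Then $s_0\in\vS_k$, it is
linked to~$r_1$, and $s_0^*$ is linked to~$r_2$. By symmetry it suffices to show
that $s_0$ emulates~$r_1$.

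Every $x\ge r_1$ satisfies $|x\wedge s_0|\ge|s_0|$, and hence $|x\vee s_0|\le|x|$.
This proves~(E1), and shows that the shift in~(E2) lies in~$\vS_k$. Each element of
the shift has an orientation $\ge r_1$. So none is degenerate, as $r_1$ is neither
trivial nor degenerate. For distinct $t,u\in\sigma\sm\{s\}$ we have
$t\wedge s_0^*\le(s\vee s_0)^*$ and
$t\wedge s_0^*\le t\le u^*\le(u\wedge s_0^*)^*$. The shift is therefore a star, and
(E2) follows.
\end{proof}

\section{Tangle-tree duality in graphs and for set separations}\label{sec:tangles}

A \emph{separation} of a finite set~$V$ is a pair $(A,B)$ with $A\cup B=V$. We put
$(A,B)^*=(B,A)$, and $(A,B)\le(C,D)$ if $A\sub C$ and $B\supseteq D$. A
\emph{universe of separations of~$V$} is a set of these that is closed under $^*$
and under $(A,B)\vee(C,D)=(A\cup C,B\cap D)$.

Only $(V,V)$ is degenerate. If $s<s^*$, as holds for trivial~$s$, then $s=(A,V)$
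with $A\ne V$. The shift of a star $\{(A_0,B_0),\dots,(A_n,B_n)\}$ at $(A_0,B_0)$ by
$(X,Y)$ consists of
\begin{equation}\label{eq:shift}
  (A_0\cup X,\,B_0\cap Y)\qquad\text{and}\qquad
  (A_i\cap Y,\,B_i\cup X)\quad(1\le i\le n).
\end{equation}

We treat two settings at once, both with $V\ne\emptyset$.
\begin{itemize}\itemsep0pt
\item \emph{Graphs.} Here $G=(V,E)$ is a graph, $\vU$ consists of all $(A,B)$ with
  no edge between $A\sm B$ and $B\sm A$, and $|A,B|=|A\cap B|$. The \emph{items}
  are the vertices and edges of~$G$, viewed as subsets of~$V$.
\item \emph{Set separations.} Here $\vU$ is any universe of separations of~$V$ with
  any order function. The \emph{items} are the one-element subsets of~$V$.
\end{itemize}
In both, each item lies in at least one side of each separation. A set~$\sigma$
\emph{covers} if each item lies in~$A$ for some $(A,B)\in\sigma$. Let $\T$ consist
of the covering subsets of~$\vS_k$ with at most three elements and, for set
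separations only, also the sets $\{(A,B)\}\sub\vS_k$ with $|B|=1$. A \emph{tangle of
order~$k$} is an orientation of~$S_k$ that avoids~$\T$. Let $\T^*$ be the set of
stars in~$\T$.

\begin{THM}[Duality for graphs and set separations]\label{thm:tangles}
In either setting, and for every $k>0$, there is a $\T^*$-tangle of~$S_k$ if and
only if there is no $S_k$-tree over~$\T^*$.
\end{THM}

\begin{proof}
We apply Corollary~\ref{cor:order}. As $\{(V,A)\}$ covers, $\T^*$ is standard. Since
each item lies in $X$ or in~$Y$, the shift~\eqref{eq:shift} of a covering star
covers. If $n=0$ and $|B_0|=1$, then either $|B_0\cap Y|=1$ or $A_0\cup X=V$. So
$\T^*$ is shiftable.
\end{proof}

\begin{LEM}\label{lem:uncross}
If $(V,V)\notin\vS_k$, then the tangles of order~$k$, the $\T$-tangles of~$S_k$ and
the $\T^*$-tangles of~$S_k$ are the same.
\end{LEM}

\begin{proof}
If $a^*<b$ then $\{a,b\}$ covers. So tangles are consistent, and hence are
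$\T$-tangles and $\T^*$-tangles.

Conversely, let $O$ be a $\T^*$-tangle. It avoids the singletons in~$\T$, since these
are stars. Suppose it has a covering subset $\sigma\in\T$, and choose one that
minimizes $\sum_{(A,B)\in\sigma}(|A|+|V\sm B|)$. As $\sigma$ is not a star, it has
distinct elements $s=(A,B)$ and $t=(C,D)$ with $s\not\le t^*$, and thus
$t\not\le s^*$. Since $|s\wedge t^*|+|t\wedge s^*|\le|s|+|t|$, we may assume that
$s':=s\wedge t^*$ lies in~$\vS_k$. Now $s'<s$, and $s'\ne s^*$ because otherwise
$\{s\}$ would cover. So $s'\in O$ by consistency. Every item in~$A$ lies in
$A\cap D$ or in~$C$. Hence replacing $s$ with~$s'$ in~$\sigma$ gives a covering set
with a smaller sum, a contradiction.
\end{proof}

Theorem~\ref{thm:tangles} and Lemma~\ref{lem:uncross} give Theorems 4.1 and~5.2
of~\cite{DO}. The condition $(V,V)\notin\vS_k$ always holds for bipartitions, which
is the case relevant to edge-tangles, rank-width and matroid tangles. For graphs it
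says that $k\le|V|$. If it fails, there is no tangle of
order~$k$.\footnote{In \cite[Theorem~5.2]{DO} the condition is given as $k\le|V|$
for all order functions. This needs the correction made here. Take $|V|=2$,
$\vU=\{(\emptyset,V),(V,V),(V,\emptyset)\}$, all orders zero, and $k=1$. Then
$\{(\emptyset,V),(V,V)\}$ is a $\T^*$-tangle, but there is no tangle of order~1.}

\medbreak

The next lemma serves only to translate $S_k$-trees into the classical
decompositions. The \emph{part} of a node~$t$ is
$V_t:=\bigcap\{\,B:(A,B)\in\sigma_t\,\}$, where an empty intersection is~$V$. The two
\emph{sides} of a tree edge are the components left by its deletion.

\begin{LEM}\label{lem:parts}
Let $(T,\alpha)$ be an $S_k$-tree over a set $\F$ of stars with as few nodes as
possible. Then every node~$t$ has degree~$|\sigma_t|$, and every item lies in some
part. If $\alpha(x,y)=(A,B)$, then the parts on the $x$-side of~$xy$ lie in~$A$, and
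those on the $y$-side lie in~$B$.
\end{LEM}

\begin{proof}
If $\alpha(x,t)=\alpha(x',t)$ with $x\ne x'$, we could delete the $x'$-side
of~$x't$. So the labels of the edges into~$t$ are distinct. As they form a star,
$\alpha(x,t)\le\alpha(t,x')$ for $x\ne x'$. Thus labels weakly increase along paths,
which gives the last assertion. Given an item, direct each edge of~$T$ so that the
second set in its label contains the item. The part of a sink then contains it.
\end{proof}

A \emph{branch-decomposition} of~$G$ is a tree with all degrees 1 or~3 whose leaves
are the edges of~$G$. The \emph{width} of a tree edge is the number of vertices
of~$G$ incident with leaves on both its sides. The \emph{branch-width} of~$G$ is the
least possible maximum width, or 0 if $|E|\le1$.

\begin{THM}[Duality for branch-width]\label{thm:bw}
Let $3\le k\le|V|$. Then $G$ has a tangle of order~$k$ if and only if it has
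branch-width at least~$k$.
\end{THM}

\begin{proof}
By Theorem~\ref{thm:tangles} and Lemma~\ref{lem:uncross}, it suffices to show that
$G$ has an $S_k$-tree over~$\T^*$ if and only if its branch-width is less than~$k$.

Take such a tree as in Lemma~\ref{lem:parts}, and assume that $|E|\ge2$. Each
$e\in E$ lies in some~$V_t$. As $\sigma_t$ covers, $e$~lies in both sets of some
label $\alpha(x,t)$. Attach $e$ as a leaf to a new node subdividing~$xt$. These
pendant edges have width at most~2. By Lemma~\ref{lem:parts}, a segment of an old
edge labelled $(A,B)$ has width at most $|A\cap B|<k$. Now repeatedly delete leaves
not in~$E$, and suppress nodes of degree~2.

Conversely, suppose $G$ has branch-width less than~$k$. Regard its isolated vertices
as one-element edges; giving them leaves of their own does not increase the width.
In a branch-decomposition of width less than~$k$, label $(x,y)$ with $(A,B)$, where
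$A$ and~$B$ are the unions of the leaves on the $x$-side and the $y$-side. Then
$\sigma_t\in\T^*$ for all inner nodes~$t$. Each leaf~$e$ receives a label $(A,e)$.
Attach to it a new leaf~$x$ with $\alpha(x,e)=(e,V)$. As $|e|<k$, both
$\{(A,e),(e,V)\}$ and $\{(V,e)\}$ lie in~$\T^*$.
\end{proof}

The two remaining values of $k\le|V|$ are immediate. Orienting $S_1$ towards a fixed
vertex gives a tangle of order~1, and orienting $S_2$ towards a fixed edge gives one
of order~2. If $G$ has no edge, the construction above yields an $S_2$-tree
over~$\T^*$. This completes \cite[Theorem~4.4]{DO}.\footnote{For $k=1$, the
exceptions listed in part~(v) of that theorem should comprise all graphs of
branch-width~0, such as~$K_2$.}

\section{Tangle duality for tree-width in graphs and matroids}\label{sec:tw}

Let $\vU$ be a universe of separations of a finite set~$V$, and let
$\rho\colon2^V\to\mathbb R_{\ge0}$ be non-decreasing and submodular. Following
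\cite{Erde}, put
\[
  |A,B|:=\rho(A)+\rho(B)-\rho(V),\qquad
  \size\sigma:=\rho(V)-\sum_{(A,B)\in\sigma}\big(\rho(V)-\rho(B)\big)
\]
for separations $(A,B)$ and stars~$\sigma$. The submodularity of~$\rho$ makes
$|A,B|$ an order function. For integers $w\ge k$ and $1\le d\le\infty$ let
\[
  \F_k^{w,d}:=\{\,\sigma\sub\vS_k : \sigma\text{ is a star, }
  \size\sigma<w,\ |\sigma|\le d\,\}.
\]
We abbreviate $\F_k^w:=\F_k^{w,\infty}$, $\F_k:=\F_k^{k,\infty}$ and
$\F_k^{(2)}:=\F_k^{k,2}$.

For a graph we take $\rho(X)=|X|$. Then $|A,B|=|A\cap B|$, and
$\size\sigma=|\bigcap_{(A,B)\in\sigma}B|$ because the sets $V\sm B$ are disjoint.
For a matroid on~$V$ we take its rank function and the universe of all bipartitions.
These are the families of~\cite{DO}, restricted to~$\vS_k$; the restriction affects
neither tangles nor trees.

Let $\sigma=\{(A_0,B_0),\dots,(A_n,B_n)\}$ be a star, and put
$A:=\bigcup_{i\ge1}A_i$ and $B:=\bigcap_{i\ge1}B_i$. Then $(A_0,B_0)\le(B,A)$. Any
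two of the $B_i$ have union~$V$, so
$(B_1\cap\dots\cap B_{i-1})\cup B_i=V$ for $1\le i\le n$. Submodularity and
induction on~$n$ therefore give, for every $X\sub V$,
\begin{equation}\label{eq:sum}
  \sum_{i=1}^n\big(\rho(X)-\rho(X\cap B_i)\big)\le\rho(X)-\rho(X\cap B).
\end{equation}

\begin{THM}[Duality for stars of bounded size]\label{thm:size}
There is an $\F_k^{w,d}$-tangle of~$S_k$ if and only if there is no $S_k$-tree
over~$\F_k^{w,d}$.
\end{THM}

\begin{proof}
We apply Corollary~\ref{cor:order}. The family is standard, since
$\size{\{(V,C)\}}=\rho(C)=|C,V|$. Let $\sigma$ be as above, let $(X,Y)$ be linked to
some $r\le(A_0,B_0)$, and assume that the shift~$\sigma'$ given
by~\eqref{eq:shift} is a star. Clearly $|\sigma'|\le|\sigma|$. The second sets of any
two separations in~\eqref{eq:shift} have union~$V$. So a separation listed there
twice has second set~$V$, and contributes nothing to~$\size{\sigma'}$. Hence
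\begin{align*}
\size{\sigma'}-\size\sigma
 &=\rho(B_0\cap Y)-\rho(B_0)+\sum_{i=1}^n\big(\rho(B_i\cup X)-\rho(B_i)\big)\\
 &\le\rho(Y)-\rho(Y\cup B_0)+\sum_{i=1}^n\big(\rho(X)-\rho(X\cap B_i)\big)\\
 &\le\rho(Y)-\rho(Y\cup A)+\rho(X)-\rho(X\cap B)\\
 &=|X,Y|-|X\cap B,\,Y\cup A|\ \le\ 0.
\end{align*}
The first inequality is submodularity, and the second uses $A\sub B_0$
and~\eqref{eq:sum}. The last holds because $(X\cap B,Y\cup A)\in\vU$ lies between $r$
and~$(X,Y)$. So the family is shiftable.
\end{proof}

This contains Theorems 6.2 and~7.1 of~\cite{DO}. It remains to interpret the trees.
The \emph{adhesion} of a tree-decomposition is the largest size of the intersection
of two adjacent parts, or 0 if there is only one part.

\begin{LEM}\label{lem:td}
A graph has an $S_k$-tree over~$\F_k^{w,d}$ if and only if it has a
tree-decomposition of width $<w-1$ and adhesion $<k$ whose tree has maximum degree at
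most~$d$.
\end{LEM}

\begin{proof}
Take an $S_k$-tree as in Lemma~\ref{lem:parts}. Its degrees are at most~$d$, its parts
have size less than~$w$, and they contain all items. If $y$ lies on the path from $t$
to~$t'$, then each edge~$xy$ has $t$ or~$t'$ on its $y$-side, so
$V_t\cap V_{t'}\sub V_y$. The parts thus form a tree-decomposition. Its adhesion is
less than~$k$, as $V_x\cap V_y\sub A\cap B$ when $\alpha(x,y)=(A,B)$.

For the converse, if $|V|<w$ then the one-node tree is over~$\F_k^{w,d}$. Otherwise
$(V,V)\notin\vS_k$. Given the decomposition, label $(x,y)$ with the unions of the
parts on the $x$-side and the $y$-side. This is a separation of~$G$ whose sets meet
in the intersection of the parts at $x$ and~$y$. Each $\sigma_t$ is a star whose
second sets intersect in the part at~$t$.
\end{proof}

A \emph{tree-decomposition} of a matroid on~$V$ is a tree~$T$ with a map
$V\to V(T)$. Each edge of~$T$ induces a bipartition of~$V$, and the bipartitions
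oriented towards a node~$t$ form a star~$\sigma_t$ if $V\ne\emptyset$. The
\emph{width} of~$t$, as defined by Hlin\v en\'y and Whittle~\cite{HW}, is
$\size{\sigma_t}$. (Only $(\emptyset,V)$ can be induced by several edges at~$t$, and
it contributes nothing.) The \emph{tree-width} of the matroid is the least possible
maximum width.

\begin{LEM}\label{lem:matroid}
A matroid has an $S_k$-tree over~$\F_k$ if and only if it has tree-width~$<k$.
\end{LEM}

\begin{proof}
If $V=\emptyset$, the one-node tree shows that both statements hold, so let
$V\ne\emptyset$. In an $S_k$-tree as in Lemma~\ref{lem:parts}, each element lies in
exactly one part. Mapping it to that node gives a tree-decomposition whose induced
bipartitions are the labels, so all widths are less than~$k$.

Conversely, label a tree-decomposition of width less than~$k$ with its induced
bipartitions. These lie in~$\vS_k$: for any star as in~\eqref{eq:sum}, taking $X=V$
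gives $\size\sigma\ge\rho(B_0)+\rho(B)-\rho(V)\ge|A_0,B_0|$.
\end{proof}

Theorem~\ref{thm:size} and these two lemmas yield the following, which includes
Theorems 8.5 and~9.3 of~\cite{DO}.

\begin{THM}[Duality for tree-width, path-width and adhesion]\label{thm:widths}
Let $G$ be a graph, $M$ a matroid, and $w\ge k>0$.
\begin{enumerate}[\rm(i)]\itemsep0pt
\item $G$ has an $\F_k$-tangle of~$S_k$ if and only if its tree-width is at
  least~$k-1$.
\item $G$ has an $\F_k^{(2)}$-tangle of~$S_k$ if and only if its path-width is at
  least~$k-1$.
\item $G$ has an $\F_k^w$-tangle of~$S_k$ if and only if it has no
  tree-decomposition of width $<w-1$ and adhesion $<k$.
\item $M$ has an $\F_k$-tangle of~$S_k$ if and only if its tree-width is at
  least~$k$.\qed
\end{enumerate}
\end{THM}

\section{Brambles and blockages}\label{sec:classical}

Finally, we add the classical obstructions of~\cite{ST,BRST} to
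Theorem~\ref{thm:widths}, which completes Theorems 6.5 and~7.2 of~\cite{DO}. We need
not check consistency when constructing a tangle: by Lemma~\ref{lem:weak} and
Theorem~\ref{thm:size}, a tangle exists as soon as some orientation avoids the
forbidden stars.

A \emph{bramble} in~$G$ is a family of non-empty connected vertex sets any two of
which \emph{touch}, that is, meet or are joined by an edge. Its \emph{order} is the
least size of a set meeting all its members.

\begin{LEM}
$G$ has a bramble of order at least~$k$ if and only if it has an $\F_k$-tangle
of~$S_k$.
\end{LEM}

\begin{proof}
Given the bramble, for each $(A,B)\in\vS_k$ exactly one of $A\sm B$ and $B\sm A$
contains a member. Put $(A,B)$ in~$O$ if $B\sm A$ does. For $\sigma\in\F_k$, some
member~$C$ misses the intersection~$Z$ of the second sets of~$\sigma$, and so meets
$A\sm B$ for some $(A,B)\in\sigma$. As $C$ is connected and $A\cap B\sub Z$, we have
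$C\sub A\sm B$. So $(A,B)\notin O$, and $O$ avoids~$\F_k$.

Conversely, let $O$ be an $\F_k$-tangle. For a non-empty connected set~$C$ with
neighbourhood~$\Gamma(C)$, put $s_C:=(C\cup\Gamma(C),V\sm C)$. Let $\B$ consist of
the sets~$C$ with $s_C^*\in O$. If $C$ and~$C'$ do not touch, then $s_C\le s_{C'}^*$,
so by consistency they do not both lie in~$\B$. If $|X|<k$, the separations~$s_C$ for
the components~$C$ of $G-X$ form a star in~$\F_k$, so one of these components lies
in~$\B$. Thus $\B$ is a bramble of order at least~$k$.
\end{proof}

Let $\partial X$ be the set of vertices in~$X$ with a neighbour outside~$X$. A
\emph{blockage of order $k-1$} is a family~$\B$ of sets $X$ with $|\partial X|<k$
that contains every subset~$X'$ of a member with $|\partial X'|<k$, and contains
exactly one side of each separation in~$\vS_k$.

\begin{LEM}
$G$ has a blockage of order $k-1$ if and only if it has an $\F_k^{(2)}$-tangle
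of~$S_k$.
\end{LEM}

\begin{proof}
Given the blockage, let $O:=\{\,(A,B)\in\vS_k:A\in\B\,\}$. We have $V\notin\B$, as
otherwise both sides of $(\emptyset,V)$ would lie in~$\B$. Suppose $O$ contains a
star in~$\F_k^{(2)}$. List its second sets as $B_1,B_2$, padding with~$V$ if it has
fewer than two elements. Then $(B_1,B_2)\in\vS_k$ has neither side in~$\B$, a
contradiction.

Conversely, let $O$ be an $\F_k^{(2)}$-tangle. Then $|V|\ge k$, and $O$ is down-closed
in~$\vS_k$ because it is consistent and contains no separation $(V,B)$. Let
$m_X:=(X,\partial X\cup(V\sm X))$. This is the largest separation of~$G$ with first
set~$X$, and it increases with~$X$. For $(X,Y)\in\vS_k$ we have $(X,Y)\le m_X$ and
$\{(X,Y),m_X^*\}\in\F_k^{(2)}$. So $(X,Y)\in O$ if and only if $m_X\in O$. Hence
$\{\,X:m_X\in O\,\}$ is a blockage of order $k-1$.
\end{proof}

\end{document}
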